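\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\widetilde O}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
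\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Test}{Test}

\begin{document}
\title{Optimal Quantum Query Bounds for\\ R\'enyi Entropy Estimation at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'enyi entropies are among the most studied properties of an unknown distribution. We determine, up to constant factors, the number of purified quantum queries needed to estimate the entropy of any fixed positive order $\alpha\ne1$, jointly in the alphabet size $n$ and the additive error $\eps$. It is
\[
 \Theta\!\left(\frac{n^{\gamma_\alpha}}{\eps^{1-\gamma_\alpha}}+\frac{n^{(\alpha-1)/(2\alpha)}}{\eps}\right)\quad(\alpha>1),
 \qquad
 \Theta\!\left(\Big(\frac n\eps\Big)^{1/(2\alpha)}+\frac{n^{(1-\alpha)/(2\alpha)}}{\eps}\right)\quad(\alpha<1),
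\]
with an explicit exponent $\gamma_\alpha<3/4$. For integer orders, this removes all logarithmic factors from the recent upper bound of Xiong and proves that the resulting bound is optimal. For every non-integer order above $1/2$, it improves the known upper bounds polynomially. The algorithms come from dual adversary solutions that factor over the labels. The lower bounds use a Hamiltonian preparation oracle with random amplitudes and a direct-sum argument.
\end{abstract}

\section{Introduction}
Entropy estimation asks for one number describing the spread of an unknown distribution, at a cost below that of learning the distribution. For $p=(p_i)_{i=1}^n$ and a positive real $\alpha\ne1$, the R\'enyi entropy~\cite{Renyi} and the power sum of order $\alpha$ are
\[
 H_\alpha(p):=\frac{\log P_\alpha(p)}{1-\alpha},\qquad P_\alpha(p):=\sum_{i=1}^np_i^\alpha .
\]
We consider quantum algorithms that can run a sampler for $p$ coherently, forwards and backwards.

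\begin{problem}[R\'enyi entropy estimation]
Fix $\alpha$. Given $\eps>0$ and purified quantum query-access to a distribution $p$ on $[n]$, output a number that is within $\eps$ of $H_\alpha(p)$ with probability at least $2/3$. Let $Q_\alpha(n,\eps)$ be the least worst-case number of queries that suffices.
\end{problem}

For integer orders the power sum is a collision probability. Xiong~\cite{Xiong} used this to obtain the best known algorithm, which prepares collision states recursively and reuses them. That work leaves two questions. First, its exponents arise from optimizing one particular recursion, and it gives no matching lower bound. Second, its method does not apply to non-integer orders, where the known bounds~\cite{XGL} are much larger. We answer both questions.

\subsection{Main results}
Put $b_\alpha:=|\alpha-1|/(2\alpha)$. For $\alpha>1$ and integers $j\ge2$, define
\begin{equation}\label{eq:exponents}
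 u_{\alpha,j}:=1-\frac{\alpha+j}{\alpha\,(4-2^{2-j})},\qquad
 u_\alpha:=\max_{j\ge2}u_{\alpha,j},\qquad
 \gamma_\alpha:=\begin{cases}u_\alpha,&\alpha\in\mathbb Z,\\ \max\{u_\alpha,1/2\},&\alpha\notin\mathbb Z.\end{cases}
\end{equation}
At an integer $k$, the number $u_k$ is the exponent of~\cite{Xiong}. Set
\begin{equation}\label{eq:q}
 q_\alpha(n,\eps):=\frac{n^{b_\alpha}}\eps+
 \begin{cases}n^{\gamma_\alpha}/\eps^{1-\gamma_\alpha},&\alpha>1,\\ (n/\eps)^{1/(2\alpha)},&0<\alpha<1.\end{cases}
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\alpha>0$ with $\alpha\ne1$. Then $Q_\alpha(n,\eps)=O(q_\alpha(n,\eps))$ for all $n\ge2$ and $0<\eps\le1$. Moreover, there are $n_\alpha$ and $c_\alpha>0$ such that
\[
 Q_\alpha(n,\eps)=\Theta\bigl(q_\alpha(n,\eps)\bigr)\qquad\text{for all }n\ge n_\alpha\text{ and }0<\eps\le c_\alpha .
\]
The implied constants depend only on $\alpha$. The upper bound uses no controlled queries, and the lower bound allows them.
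\end{theorem}

Table~\ref{tab:compare} compares the theorem with the earlier upper bounds. As usual, a median of $O(\log(1/\delta))$ runs lowers the failure probability to $\delta$. The theorem concerns queries only; we make no claim about time or space.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Order&Earlier upper bound&Theorem~\ref{thm:main}\\
\midrule
$0<\alpha\le1/2$&$\Oh((n/\eps)^{1/(2\alpha)})$~\cite{XGL}&$\Theta((n/\eps)^{1/(2\alpha)})$\\
$1/2<\alpha<1$&$\Oh(n^{1/(2\alpha)}/\eps)$~\cite{XGL}&$\Theta((n/\eps)^{1/(2\alpha)}+n^{b_\alpha}/\eps)$\\
$1<\alpha<4$, non-integer&$\Oh(n^{\max\{1/2,1-1/\alpha\}}/\eps)$~\cite{XGL}&$\Theta(\sqrt{n/\eps}+n^{b_\alpha}/\eps)$\\
$\alpha>4$, non-integer&$\Oh(n^{1-1/\alpha}/\eps)$~\cite{XGL}&$\Theta(n^{u_\alpha}/\eps^{1-u_\alpha}+n^{b_\alpha}/\eps)$\\
$\alpha\ge2$, integer&$\Oh(n^{u_\alpha}/\eps^{1-u_\alpha}+n^{b_\alpha}/\eps)$~\cite{Xiong}&$\Theta(n^{u_\alpha}/\eps^{1-u_\alpha}+n^{b_\alpha}/\eps)$\\
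\bottomrule
\end{tabular}
\caption{Query bounds under purified access. The notation $\Oh$ hides polylogarithmic factors.}\label{tab:compare}
\end{table}

\subsection{Dependence on the order}
As in the integer case~\cite{Xiong}, $u_{\alpha,j+1}\ge u_{\alpha,j}$ holds exactly when $\alpha\ge2^{j+1}-j-2$. Hence $u_\alpha$ equals $(2\alpha-2)/(3\alpha)$ on $(1,4]$, equals $(5\alpha-6)/(7\alpha)$ on $[4,11]$, and increases to $3/4$. The exponent $\gamma_\alpha$ is therefore continuous except at $\alpha=2$ and $\alpha=3$, where it drops from $1/2$ to $1/3$ and $4/9$. Classically, every integer order above one is polynomially easier than the nearby non-integer orders~\cite{AOST}. For quantum algorithms, only the orders two and three have this advantage.

Wang, Zhang, and Li~\cite{WZL} asked whether $\Oh(\sqrt n)$ queries suffice for $\alpha>1$ at constant accuracy. Under purified access, the answer is yes exactly when $\alpha\le4$.

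\subsection{Techniques}
The upper bound has two components, and the lower bound is the third.

\smallskip\noindent\textit{1) Reduction to one label:}
We assign a unit vector to each label, depending only on the positions where that label occurs in a table of samples, and take the tensor product over labels. This product plays the role of the retained states in~\cite{Xiong}. Its preparation and its use are both expressed by exact identities for a single label. These identities add up to one dual adversary solution, so no intermediate error has to be reduced. Ordinary multilevel estimation is replaced by one continuous path, along which the heavy labels separate from the rest.

\smallskip\noindent\textit{2) Non-integer powers:}
Collision states represent polynomials in the probabilities. For the fractional part of $\alpha$ we add the resolvents $x/(x+\tau)$, $\tau>0$, as further features. An integration by parts shows that the squared distance between two resolvent vectors has a divided difference that is again affine in the resolvents. The same features thus pay for their own preparation and for the estimation. For $1<\alpha<2$, this is what replaces $\sqrt n/\eps$ by $\sqrt{n/\eps}+n^{b_\alpha}/\eps$.

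\smallskip\noindent\textit{3) Lower bounds from random amplitudes:}
We choose an oracle generated by a Hamiltonian that is linear in the amplitudes. An acceptance probability is then band-limited in each amplitude, which gives the exponents $1/2$ and $1/(2\alpha)$. For the exponent $u_\alpha$, we draw the amplitudes from a finite set, bound the high-degree part of the algorithm's state in each of them, and extrapolate to one large amplitude. A direct sum of $\Theta(1/\eps)$ instances gives the dependence on $\eps$ for $\alpha>1$.

\subsection{Related work}
The classical sample complexity was studied by Acharya, Orlitsky, Suresh, and Tyagi~\cite{AOST} and recently settled by Wang~\cite{Wang}. Montanaro~\cite{Montanaro} and Li and Wu~\cite{LiWu} estimated integer moments through $k$-distinctness. Algorithms under purified access were developed in~\cite{GL,WZL,Multi,XGL,Xiong}. The lower bound $\Omega(n^{b_\alpha}/\eps)$ is a standard two-point bound~\cite{LiWu,Belovs19,XGL}. Sample-to-query lifting~\cite{CWZ} turns the bounds of~\cite{Wang} into $\widetilde\Omega(n^{\max\{1/2,1/(2\alpha)\}}/\eps^{1/(2\alpha)})$ at non-integer orders. In particular, the range $\alpha\le1/2$ was already settled up to logarithms~\cite{XGL}, and for $\alpha<1$ our lower bound only removes a logarithmic factor. At constant accuracy and $\alpha>1$, lifting cannot give more than $\sqrt n$.

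Our weights for the collision levels follow the hierarchy of~\cite{Xiong}, which has antecedents in~\cite{Belovs12,LZ,PHD}. The recurrence in Lemma~\ref{lem:spike} is an analogue of the multicollision recurrence of Liu and Zhandry~\cite{LZ}. Its use follows the pattern of the $k$-distinctness lower bounds of Belovs~\cite{Belovs26} and of Ambainis, Kokainis, and Vihrovs~\cite{AKV}. Those bounds, and the bound of Peng, Hou, and Dong~\cite{PHD}, hide a class of bounded size, whereas we must hide a label that is polynomially heavier than all others. Lemma~\ref{lem:band} is a Fourier version of classical moment matching~\cite{WY}. Related quantum arguments appear in~\cite{KMSS} and in~\cite{BGY}, which also uses a frequency bound in each coordinate. Hamiltonian oracles go back to Farhi and Gutmann~\cite{FG}, and our direct sum uses the standard additive adversary matrix~\cite{ACLT}.

\subsection{Organization}
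Section~\ref{sec:prelim} fixes the model and states the threshold test on which the estimator rests. Section~\ref{sec:product} develops the single-label calculus. Sections~\ref{sec:small} and~\ref{sec:large} construct the test for $\alpha<1$ and $\alpha>1$, and Section~\ref{sec:estimator} assembles the estimator. Section~\ref{sec:lower} proves the lower bounds and Theorem~\ref{thm:main}. The two-point bound is recalled in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The order $\alpha$ is fixed, and implied constants may depend on it and on nothing else. Logarithms are natural unless a base is shown. A \emph{table} is a string $X\in[n]^N$, queried through $\ket{j,c}\mapsto\ket{j,c\oplus X_j}$. Its empirical distribution is $\hat p_X$, and we abbreviate $P_\alpha(\hat p_X)$ to $P_\alpha(X)$. Every power sum lies between
\[
 P_{\min}:=\min\{1,n^{1-\alpha}\}\qquad\text{and}\qquad P_{\max}:=\max\{1,n^{1-\alpha}\}.
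\]
The symbol $\circ$ denotes the entrywise product of matrices, and $\mathbf 1$ is the all-ones matrix.

\subsection{Purified quantum query-access}
\begin{definition}[Purified access~\cite{GL}]
Purified access to $p$ consists of a unitary $U_p$ and its inverse, where
$U_p\ket0\ket0=\sum_i\sqrt{p_i}\,\ket{\varphi_i}\ket i$
for unknown unit vectors $\ket{\varphi_i}$. Each use of $U_p$ or $U_p^\dagger$ counts as a query.
\end{definition}

Querying a table on a uniform superposition of positions gives purified access to $\hat p_X$. Lower bounds for tables therefore hold for purified access. For the converse we use the following simulation.

\begin{lemma}[Implicit table, {\cite[Lemma 4]{Xiong}}]\label{lem:table}
For every $N$, a $T$-query table algorithm can be run on a random table $X\sim p^{\otimes N}$, with exactly the correct averaged output distribution, using $2T$ uncontrolled queries to $U_p$ and $U_p^\dagger$.
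\end{lemma}
\begin{proof}
Keep $N$ private registers, initially zero. To query position $j$, apply $U_p$ to register $j$, add its label to the answer register, and apply $U_p^\dagger$. Conjugation by $U_p^{\otimes N}$ turns this into a computation on $N$ prepared samples that only reads their labels. Measuring those labels in advance does not affect the output.
\end{proof}

\subsection{The adversary bound}
Let $\cX,\cY\subseteq[n]^N$ be disjoint and nonempty. For a real matrix $G$ indexed by $\cX\times\cY$, let $\cost(G)$ be the infimum of
\[
 \Bigl(\max_X\sum_j\norm{\mathbf u_{X,j}}^2\Bigr)^{1/2}\Bigl(\max_Y\sum_j\norm{\mathbf v_{Y,j}}^2\Bigr)^{1/2}
 \quad\text{subject to}\quad
 G(X,Y)=\sum_{j:X_j\ne Y_j}\ip{\mathbf u_{X,j}}{\mathbf v_{Y,j}},
\]
over vectors in a real Hilbert space. This is the filtered $\gamma_2$ norm of~\cite{LMRSS}, so it obeys the triangle inequality. By taking tensor products, multiplying $G$ entrywise by $\ip{\mathbf r_X}{\mathbf r'_Y}$ multiplies its cost by at most $\max_X\norm{\mathbf r_X}\max_Y\norm{\mathbf r'_Y}$. Let $\Delta_j(X,Y)$ be $1$ if $X_j\ne Y_j$ and $0$ otherwise.

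\begin{lemma}[Tightness of the adversary bound~\cite{HLS,Reichardt,LMRSS}]\label{lem:adv}
Let $Q$ be the bounded-error query complexity of distinguishing $\cX$ from $\cY$. Then $Q=\Theta(\cost(\mathbf 1))$. Moreover, there is a real symmetric matrix $\Gamma$ indexed by $\cX\cup\cY$, vanishing on $\cX\times\cX$ and $\cY\times\cY$, with $\norm\Gamma=\Omega(Q)$ and $\norm{\Gamma\circ\Delta_j}\le1$ for all $j$. The constants are absolute; in particular, they do not depend on $n$ or $N$.
\end{lemma}

\subsection{Power sums and threshold tests}
For reals $R\ge P_{\min}$, $m\ge1$, and $\theta$, the problem $\Test(R,m,\theta)$ is the following. Given a table with $P_\alpha(X)\le R$, accept if $P_\alpha(X)\ge\theta+R/m$ and reject if $P_\alpha(X)\le\theta$. Either answer is correct in between.

\begin{theorem}[Threshold test]\label{thm:test}
For every table length $N$, the problem $\Test(R,m,\theta)$ can be solved with bounded error using
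$O\bigl((P_{\min}/R)^{1/(2\alpha)}\,q_\alpha(n,1/m)\bigr)$ queries.
\end{theorem}

In Sections~\ref{sec:product}--\ref{sec:large}, which prove this theorem, $\cX$ and $\cY$ are the tables that must be accepted and rejected. We may assume both sets are nonempty. We rescale by $L:=(m/R)^{1/\alpha}$ and write $x_i:=L\,\hat p_X(i)$. Then
\begin{equation}\label{eq:promise}
 \sum_ix_i^\alpha\le m\quad\text{on }\cX\cup\cY,\qquad
 \min_{\cX}\sum_ix_i^\alpha\ \ge\ 1+\max_{\cY}\sum_ix_i^\alpha .
\end{equation}

\section{Estimating additive functionals with product states}\label{sec:product}
\subsection{Reduction to a single label}
Think of $A,B\subseteq[N]$ as the positions of one label in two tables. Put $z_A:=\sqrt{L/N}\,1_A\in\mathbb R^N$. We always write
\[
 x=\norm{z_A}^2,\qquad y=\norm{z_B}^2,\qquad s=\ip{z_A}{z_B},
\]
so that $x-s=(L/N)\,|A\setminus B|$. A \emph{state family} $\chi$ assigns a real unit vector $\chi(A)$ to every $A\subseteq[N]$. Its \emph{kernel} is $\kappa(A,B)=\ip{\chi(A)}{\chi(B)}$.

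\begin{definition}[Load]
Let $\cE:[0,\infty)\to[0,\infty)$. A function $g(A,B)$ has \emph{load} $\cE$ relative to $\chi$ if
\begin{equation}\label{eq:load}
 g(A,B)=(x-s)\ip{\mathbf a(A)}{\chi(B)}+(y-s)\ip{\chi(A)}{\mathbf a'(B)}
\end{equation}
for vectors with $x\norm{\mathbf a(A)}^2\le\cE(x)$ and $y\norm{\mathbf a'(B)}^2\le\cE(y)$. The \emph{total load} is $E:=\max_{X\in\cX\cup\cY}\sum_{i=1}^n\cE(x_i)$.
\end{definition}

For tables $X,Y$, write $A_i=X^{-1}(i)$ and $B_i=Y^{-1}(i)$.

\begin{lemma}[Tensorization]\label{lem:tensor}
If $g$ has load $\cE$ relative to $\chi$, then the matrix
$\sum_ig(A_i,B_i)\prod_{l\ne i}\kappa(A_l,B_l)$
has cost at most $2\sqrt{LE}$.
\end{lemma}
\begin{proof}
Consider the first term of Eq.~\eqref{eq:load}. For a position $j$ with $X_j=i$, take
\[
 \mathbf u_{X,j}=\sqrt{\tfrac LN}\,\bigotimes_{l<i}\chi(A_l)\otimes\mathbf a(A_i)\otimes\bigotimes_{l>i}\chi(A_l),
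 \qquad
 \mathbf v_{Y,j}=\sqrt{\tfrac LN}\,\bigotimes_{l}\chi(B_l).
\]
There are $|A_i\setminus B_i|$ positions with $X_j=i\ne Y_j$, and summing over them produces the factor $x-s$ for label $i$. Also $\sum_j\norm{\mathbf u_{X,j}}^2=\sum_ix_i\norm{\mathbf a(A_i)}^2\le E$ and $\sum_j\norm{\mathbf v_{Y,j}}^2=L$. The second term is handled by exchanging $X$ and $Y$.
\end{proof}

\begin{proposition}[Single-label criterion]\label{prop:criterion}
Let $F(X)=\sum_if(x_i)$ satisfy $\min_\cX F\ge\max_\cY F+1/2$. Let $\chi_t$, $0\le t\le t_*\le2$, be state families whose kernels $\kappa_t$ are continuous and piecewise continuously differentiable in $t$, with $\kappa_0\equiv1$. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item $\partial_t\kappa_t$ has load $\cE/t$ relative to $\chi_t$, for all but finitely many $t$;
\item $\kappa_{t_*}(A,B)\,(f(x)-f(y))$ has load $\cE$ relative to $\chi_{t_*}$.
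\end{enumerate}
Then $O(\sqrt{LE})$ queries distinguish $\cX$ from $\cY$.
\end{proposition}
\begin{proof}
Let $\mathsf K_t(X,Y)=\prod_i\kappa_t(A_i,B_i)$ and $\mathsf K=\mathsf K_{t_*}$. By the product rule and Lemma~\ref{lem:tensor},
\[
 \cost(\mathbf 1-\mathsf K)\le\int_0^{t_*}\cost(\partial_t\mathsf K_t)\,dt\le\int_0^22\sqrt{LE/t}\,dt\le6\sqrt{LE}.
\]
The same lemma bounds the cost of $\mathsf K(X,Y)(F(X)-F(Y))$ by $2\sqrt{LE}$. Choose $c$ with $F\ge c+1/4$ on $\cX$ and $F\le c-1/4$ on $\cY$. Then
\[
 \frac1{F(X)-F(Y)}=\int_0^\infty e^{-\tau(F(X)-c)}\,e^{-\tau(c-F(Y))}\,d\tau
\]
is an inner product of two functions of squared norm at most $2$. Hence $\cost(\mathsf K)\le4\sqrt{LE}$ and $\cost(\mathbf 1)\le10\sqrt{LE}$. Apply Lemma~\ref{lem:adv}.
\end{proof}

\subsection{Coherent states of features}
A \emph{feature map} $\Phi$ assigns to each $A$ a vector of arbitrary length in a real Hilbert space. Put
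$D(A,B):=\norm{\Phi(A)-\Phi(B)}^2$.
We call $g$ \emph{$\Phi$-affine with load $\cE$} if, for one fixed choice of the sign,
\begin{equation}\label{eq:affine}
 \begin{gathered}
 g(A,B)=(x-s)\,\ell_A(B)\pm(y-s)\,\ell_B(A),\\
 \ell_A(B)=\ell_A(A)+\ip{\mathbf b_A}{\Phi(B)-\Phi(A)},\qquad
 x\bigl(\ell_A(A)^2+\norm{\mathbf b_A}^2\bigr)\le\cE(x).
 \end{gathered}
\end{equation}
A sum of boundedly many such functions with the same sign is again $\Phi$-affine, and its load is at most a constant times the sum of the loads.

\begin{lemma}[Coherent states]\label{lem:coherent}
Suppose that $g$ and $D$ are $\Phi$-affine with load $\cE$. There are state families $\psi_t$, $0\le t\le1$, with kernels $e^{-t^2D/2}$, such that $\partial_te^{-t^2D/2}$ has load $\cE$ relative to $\psi_t$, and $e^{-D/2}g$ has load $\cE$ relative to $\psi_1$.
\end{lemma}
\begin{proof}
The coherent states $\coh(u)=e^{-\norm u^2/2}\bigoplus_{r\ge0}u^{\otimes r}/\sqrt{r!}$ satisfy $\ip{\coh(u)}{\coh(u')}=e^{-\norm{u-u'}^2/2}$. Differentiating in $u$ along a vector $\mathbf b$ gives
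\[
 \ip{\partial_{\mathbf b}\coh(u)}{\coh(u')}=\ip{\mathbf b}{u'-u}\,e^{-\norm{u-u'}^2/2}.
\]
Thus $\partial_{\mathbf b}\coh(u)$ is orthogonal to $\coh(u)$. Differentiating also in $u'$ shows that its norm is $\norm{\mathbf b}$.

Put $\psi_t(A)=\coh(t\Phi(A))$. For $\ell_A$ as in Eq.~\eqref{eq:affine} and $0<t\le1$, the vector
\[
 \mathbf a(A)=\ell_A(A)\,\psi_t(A)+t^{-1}(\partial_{\mathbf b_A}\coh)(t\Phi(A))
\]
satisfies $\ip{\mathbf a(A)}{\psi_t(B)}=e^{-t^2D/2}\ell_A(B)$ and $x\norm{\mathbf a(A)}^2\le\cE(x)/t^2$. Therefore $e^{-t^2D/2}g$ and $e^{-t^2D/2}D$ have load $\cE/t^2$. Both claims follow, since $\partial_te^{-t^2D/2}=-tDe^{-t^2D/2}$.
\end{proof}

\subsection{Resolvent features}
Fix $0<\beta<1$, and let $d\nu=\pi^{-1}\sin(\pi\beta)\,\tau^{\beta-1}d\tau$ on $(0,\infty)$. For $x>0$, put $r_x(\tau)=1/(x+\tau)$. Euler's integral and its derivative in $x$ read
\begin{equation}\label{eq:euler}
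 \int r_x\,d\nu=x^{\beta-1},\qquad\int r_x^2\,d\nu=(1-\beta)\,x^{\beta-2}.
\end{equation}
Define $\phi(x):=x\,r_x\in L^2(\nu)$ and $\phi(0):=0$. Then $\norm{\phi(x)}^2=(1-\beta)x^\beta$.

\begin{lemma}[Resolvent identities]\label{lem:resolvent}
Let $g_-(x,y)=x^\beta-y^\beta$ and $g_+(x,y)=\norm{\phi(x)-\phi(y)}^2$. For each sign there are functions $\omega_x\in L^2(\nu)$, $x>0$, such that $W_x(y):=\int\omega_x\,d\nu-\ip{\omega_x}{\phi(y)}$ satisfies
\begin{equation}\label{eq:resolvent}
 g_\pm(x,y)=(x-s)\,W_x(y)\pm(y-s)\,W_y(x)
\end{equation}
for all $x,y>0$ and all real $s$. Moreover, $|\int\omega_x\,d\nu|$ and $|W_x(y)|$ are at most $2x^{\beta-1}$, and $\norm{\omega_x}^2\le4x^{\beta-2}$.
\end{lemma}
\begin{proof}
Put $\rho=1-\phi(y)=\tau/(y+\tau)$, so that $W_x(y)=\int\omega_x\rho\,d\nu$. As functions of $\tau$,
\[
 \phi(x)-\phi(y)=(x-y)\,r_x\rho=\rho-\tau r_x .
\]
Integrating the first expression gives $g_-=(x-y)W_x(y)$ with $\omega_x=r_x$. Multiplying the two expressions gives
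$g_+=(x-y)\int(r_x\rho^2-\tau r_x^2\rho)\,d\nu$.
Now $\rho^2=\rho-\tau\,\partial_\tau\rho$, and $\tau^\beta r_x\rho$ vanishes at $0$ and at $\infty$. Integration by parts yields
\[
 \int r_x\rho^2\,d\nu=\int\bigl((1+\beta)r_x-\tau r_x^2\bigr)\rho\,d\nu .
\]
Hence $g_+=(x-y)W_x(y)$ with $\omega_x=(1+\beta)r_x-2\tau r_x^2$.

Since $g_\pm(y,x)=\pm g_\pm(x,y)$, we have $W_y(x)=\mp W_x(y)$ for $x\ne y$, and by continuity for $x=y$. Writing $x-y=(x-s)-(y-s)$ gives Eq.~\eqref{eq:resolvent}. In both cases $|\omega_x|\le2r_x$ and $0\le\rho\le1$, so the bounds follow from Eq.~\eqref{eq:euler}.
\end{proof}

\section{Threshold tests for orders below one}\label{sec:small}
Here the resolvent features suffice, after a small shift away from the singularity at zero.

\begin{proof}[Proof of Theorem~\ref{thm:test} for $\alpha<1$]
Take $\beta=\alpha$, $\delta=(2n)^{-1/\alpha}$, $f(x)=(x+\delta)^\alpha$, and $\Phi(A)=\phi(x+\delta)$. Since $0\le f(x)-x^\alpha\le1/(2n)$, Eq.~\eqref{eq:promise} shows that $F=\sum_if(x_i)$ has a gap of at least $1/2$ and satisfies $F\le m+1$.

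Apply Lemma~\ref{lem:resolvent} at $(x+\delta,y+\delta,s+\delta)$. It shows that $f(x)-f(y)$ and $D$ are $\Phi$-affine with load
\[
 \cE(x)=4(x+\delta)^{2\alpha-1}+4\delta^{\alpha-1}.
\]
The second term sums over the labels to $O(n^{1/\alpha})$. If $\alpha\le1/2$, it dominates the first. If $\alpha>1/2$, H\"older's inequality gives
$\sum_i(x_i+\delta)^{2\alpha-1}\le(m+1)^{2-1/\alpha}n^{1/\alpha-1}$.
In either case
\[
 LE=R^{-1/\alpha}\cdot O\bigl((mn)^{1/\alpha}+m^2n^{1/\alpha-1}\bigr).
\]
As $P_{\min}=1$, Lemma~\ref{lem:coherent} and Proposition~\ref{prop:criterion} give the theorem.
\end{proof}

\section{Threshold tests for orders above one}\label{sec:large}
Throughout this section $\alpha>1$, $v:=1-\gamma_\alpha$, and $K:=\lceil\alpha\rceil$. We first choose weights for the collision levels. We then build features that are efficient for $x\le1$, and finally a state that isolates the labels with larger $x$.

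\subsection{Choice of weights}
For a parameter $\lambda\ge1$, define
\[
 \Lambda:=\lambda^{\alpha+1-2\alpha v},\qquad
 \tilde h_j:=\lambda^{\,j-2\alpha v(1-2^{-j})},\qquad
 \cB(x):=\Lambda\,(x^\alpha+\lambda^{-\alpha}).
\]
Let $h_j:=\min_{0\le i\le j}\tilde h_i$ for $0\le j<K$, and $h_j:=1$ for $K\le j\le2K$. By separating the cases $x\le1/\lambda$ and $x>1/\lambda$, we see that
\begin{equation}\label{eq:interp}
 x^d\le\lambda^{\alpha-d}(x^\alpha+\lambda^{-\alpha})\qquad(x\ge0,\ 0\le d\le\alpha).
\end{equation}

\begin{lemma}[Weights]\label{lem:weights}
We have $h_0=1$ and $1/\Lambda\le h_j\le1$ for all $j$. If $\alpha$ is not an integer, then $\Lambda\ge\lambda$. For $0\le j<l\le2K$ and $0\le x\le1$,
\begin{equation}\label{eq:weights}
 \frac{h_l^2}{h_j}\,x^{2l-1-j}\le\cB(x).
\end{equation}
\end{lemma}
\begin{proof}
The exponent of $\lambda$ in $\Lambda\tilde h_j$ is $\alpha+j+1-\alpha v(4-2^{1-j})$. For $j\ge1$, it is nonnegative because $\gamma_\alpha\ge u_{\alpha,j+1}$. For $j=0$, it is nonnegative because $v\le(\alpha+2)/(3\alpha)\le(\alpha+1)/(2\alpha)$. Together with $\tilde h_0=1$, this proves the first claim. At non-integer orders $v\le1/2$, so $\Lambda\ge\lambda$.

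In Eq.~\eqref{eq:weights} we have $x^{2l-1-j}\le x^l$. If $l\ge K$, the left side is at most $\Lambda x^\alpha$. If $l<K$, choose $i\le j$ with $h_j=\tilde h_i$. Then
\[
 \frac{h_l^2}{h_j}\le\frac{\tilde h_{i+1}^2}{\tilde h_i}=\Lambda\lambda^{i+1-\alpha}\le\Lambda\lambda^{l-\alpha},
\]
and Eq.~\eqref{eq:interp} with $d=l$ finishes the proof.
\end{proof}

\subsection{Features for the power sum}
\begin{lemma}[Power-sum features]\label{lem:features}
For every $\lambda\ge1$ there is a feature map $\Phi$ such that $x^\alpha-y^\alpha$ and $D$ are $\Phi$-affine with load $O(\cB(x)+\Lambda x^{2\alpha-1})$.
\end{lemma}
\begin{proof}
Write $\alpha=M+\beta$ with $M=\lfloor\alpha\rfloor$, and set
\[
 \Phi(A)=\bigoplus_{j=1}^{M-1}\sqrt{h_j}\,z_A^{\otimes j}\ \oplus\ \lambda^{-\beta/2}z_A^{\otimes M}\ \oplus\ \bigl(z_A^{\otimes M}\otimes\phi(x)\bigr).
\]
For an integer $1\le l\le M$ and a real $a\ge l$, let $G^\pm_{a,l}=x^{a-l}(x^l-s^l)\pm y^{a-l}(y^l-s^l)$. Using $\ip{z_A^{\otimes j}}{z_B^{\otimes j}}=s^j$, we obtain
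\begin{align}
 x^\alpha-y^\alpha&=G^-_{\alpha,M}+s^Mg_-(x,y),\label{eq:fsplit}\\
 D&=\sum_{l=1}^{M-1}h_l\,G^+_{l,l}+\lambda^{-\beta}G^+_{M,M}+(1-\beta)\,G^+_{\alpha,M}+s^Mg_+(x,y).\label{eq:Dsplit}
\end{align}
If $\alpha$ is an integer, omit the last two summands of $\Phi$, the last term of Eq.~\eqref{eq:fsplit}, and the last three terms of Eq.~\eqref{eq:Dsplit}. It remains to bound the load of each term.

\smallskip\noindent\emph{Collision terms.}
The function $c\,G^\pm_{a,l}$ has the form~\eqref{eq:affine} with
\[
 \ell_A(B)=c\sum_{j=0}^{l-1}x^{a-1-j}s^j,\qquad
 \ell_A(A)=c\,l\,x^{a-1},\qquad
 \mathbf b_A=c\bigoplus_{j=1}^{l-1}\frac{x^{a-1-j}}{\sqrt{h_j}}\,z_A^{\otimes j}.
\]
Its load is therefore at most $l^2c^2\sum_{j=0}^{l-1}x^{2a-1-j}/h_j$. In every term $c\le1$ and $a\le\alpha$, so for $x\ge1$ this is $O(\Lambda x^{2\alpha-1})$. For $x\le1$ there are three cases.
\begin{itemize}[nosep]
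\item For $h_lG^+_{l,l}$, the load is $O(\cB(x))$ by Eq.~\eqref{eq:weights}.
\item For $\lambda^{-\beta}G^+_{M,M}$, it is $O(\Lambda\lambda^{-2\beta}x^M)=O(\cB(x))$ by Eq.~\eqref{eq:interp}.
\item For $G^\pm_{\alpha,M}$, it is $O(\Lambda x^{2\alpha-M})=O(\Lambda x^\alpha)$.
\end{itemize}

\smallskip\noindent\emph{Resolvent terms.}
For $s^Mg_\pm$, take $\ell_A(B)=s^MW_x(y)$ if $x>0$, and $\ell_A=0$ if $x=0$. If $s>0$, then $x,y>0$ and the identity in Eq.~\eqref{eq:affine} follows from Lemma~\ref{lem:resolvent}. If $s=0$, both sides vanish because $M\ge1$. For $x>0$ we have $\ell_A(B)=\ip{\mathbf b_A}{\Phi(B)}$, where
\[
 \mathbf b_A=0\ \oplus\ \lambda^{\beta/2}\Bigl(\int\omega_x\,d\nu\Bigr)z_A^{\otimes M}\ \oplus\ \bigl(-z_A^{\otimes M}\otimes\omega_x\bigr).
\]
By Lemma~\ref{lem:resolvent} and Eq.~\eqref{eq:interp}, the load is at most
\[
 4x^{2\alpha-1}+4\lambda^\beta x^{\alpha+\beta-1}+4x^{\alpha-1}\le4x^{2\alpha-1}+8\lambda(x^\alpha+\lambda^{-\alpha}).
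\]
This suffices because $\Lambda\ge\lambda$ at non-integer orders.
\end{proof}

\subsection{Separating the heavy labels}
The term $\Lambda x^{2\alpha-1}$ in Lemma~\ref{lem:features} is too large by the factor $\Lambda$. To remove this factor, we first prepare a superposition of collision levels in which a label with large $x$ almost always sits at a high level. Put $h(s)=\sum_{j=0}^{2K}h_js^j$ and, for $0\le t\le1$,
\begin{equation}\label{eq:gibbs}
 \chi_t(A)=\frac1{\sqrt{h(tx)}}\bigoplus_{j=0}^{2K}\sqrt{h_jt^j}\,z_A^{\otimes j},\qquad
 \kappa_t(A,B)=\frac{h(ts)}{\sqrt{h(tx)\,h(ty)}}.
\end{equation}

\begin{lemma}[Preparation of collision states]\label{lem:gibbs}
For $0<t\le1$, the function $\partial_t\kappa_t$ has load $O(\cB/t)$ relative to $\chi_t$.
\end{lemma}
\begin{proof}
Put $\xi=tx$ and $\sigma=ts$. Let $\pi_j=h_j\xi^j/h(\xi)$ be the distribution of the level, and let $\bar\jmath$ be its mean. Differentiating Eq.~\eqref{eq:gibbs} shows that $\partial_t\kappa_t$ is the sum of
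\begin{equation}\label{eq:half}
 -\frac1{2t}\cdot\frac{\sum_jh_j(\bar\jmath-j)\,\sigma^j}{\sqrt{h(\xi)\,h(ty)}}
\end{equation}
and the same expression with $A$ and $B$ exchanged. Expression~\eqref{eq:half} vanishes if $x=0$, so assume $x>0$. Its numerator is a polynomial in $\sigma$ with a root at $\xi$. Comparing coefficients gives
\[
 \sum_jh_j(\bar\jmath-j)\sigma^j=(\xi-\sigma)\sum_{j<2K}c_j\sigma^j,\qquad
 c_j=\frac{h(\xi)\,I_j}{\xi^{j+1}},\qquad
 I_j=\sum_{l\le j}\pi_l(\bar\jmath-l)=\sum_{l>j}\pi_l(l-\bar\jmath).
\]
Since $\xi-\sigma=t(x-s)$, expression~\eqref{eq:half} equals $(x-s)\ip{\mathbf a(A)}{\chi_t(B)}$, where
\[
 \mathbf a(A)=-\frac1{2\sqrt{h(\xi)}}\bigoplus_{j<2K}c_j\sqrt{\frac{t^j}{h_j}}\,z_A^{\otimes j},
 \qquad
 x\norm{\mathbf a(A)}^2=\frac1{4t}\sum_{j<2K}\frac{I_j^2}{\xi\,\pi_j}.
\]
If $\xi\le1$, use $|I_j|\le2K\sum_{l>j}\pi_l$ and $h(\xi)\ge1$. The last sum is then $O(\sum_{j<l}h_l^2\xi^{2l-1-j}/h_j)$, which is $O(\cB(\xi))$ by Eq.~\eqref{eq:weights}. If $\xi\ge1$, use $|I_j|\le2K\sum_{l\le j}\pi_l$ and $\pi_l/\pi_j\le\Lambda$ for $l\le j$. The sum is then $O(\Lambda)=O(\cB(\xi))$. Finally, $\cB(\xi)\le\cB(x)$.
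\end{proof}

\subsection{Query complexity of the test}
\begin{proof}[Proof of Theorem~\ref{thm:test} for $\alpha>1$]
Choose $\lambda=\max\{1,(n/m)^{1/\alpha}\}$ and $f(x)=x^\alpha$. For $0\le t\le1$, use the families in Eq.~\eqref{eq:gibbs}. Split $\chi_1=\chi^\lo\oplus\chi^\hi$ into the levels $j<K$ and $j\ge K$, and let $\pi^\lo(x)$ and $\pi^\hi(x)$ be the squared norms of the two parts. Since $h(x)\ge\max\{1,x^{2K}\}$,
\begin{equation}\label{eq:tails}
 \pi^\lo(x)\le Kx^{-\alpha}\quad(x\ge1),\qquad\pi^\hi(x)\le(K+1)\,x^\alpha\quad(x\le1).
\end{equation}

Apply Lemmas~\ref{lem:features} and~\ref{lem:coherent} twice, once with the parameter $\lambda$ and once with the parameter $1$. This gives families $\psi_t^\lo$ and $\psi_t^\hi$ with loads
\[
 \cE^\lo(x)=O(\cB(x)+\Lambda x^{2\alpha-1}),\qquad\cE^\hi(x)=O(1+x^{2\alpha-1}).
\]
Continue the path by
\[
 \chi_{1+t}(A)=\bigl(\chi^\lo(A)\otimes\psi^\lo_t(A)\bigr)\oplus\bigl(\chi^\hi(A)\otimes\psi^\hi_t(A)\bigr),\qquad0<t\le1.
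\]
Its kernel is $\ip{\chi^\lo(A)}{\chi^\lo(B)}e^{-t^2D^\lo/2}+\ip{\chi^\hi(A)}{\chi^\hi(B)}e^{-t^2D^\hi/2}$, which tends to $\kappa_1$ as $t\to0$.

Let $\mathbf a^\lo$ and $\mathbf a^\hi$ be the vectors supplied by Lemma~\ref{lem:coherent} in the two applications. Use $(\chi^\lo\otimes\mathbf a^\lo)\oplus(\chi^\hi\otimes\mathbf a^\hi)$ in Eq.~\eqref{eq:load}, and likewise for $\mathbf a'$. Then both $\partial_t\kappa_{1+t}$ and $\kappa_2\cdot(x^\alpha-y^\alpha)$ have load
\[
 \pi^\lo(x)\,\cE^\lo(x)+\pi^\hi(x)\,\cE^\hi(x)=O\bigl(\cB(x)+x^{2\alpha-1}\bigr).
\]
Here we used Eq.~\eqref{eq:tails}, which gives $\pi^\lo(x)\,x^{2\alpha-1}=O(x^\alpha)$ and $\pi^\hi(x)=O(x^\alpha)$ for all $x\ge0$.

Together with Lemma~\ref{lem:gibbs}, this verifies the hypotheses of Proposition~\ref{prop:criterion}. By Eq.~\eqref{eq:promise} and $n\le m\lambda^\alpha$, the total load is
\[
 E=O\bigl(\Lambda m+m^{2-1/\alpha}\bigr),\qquad\text{while}\qquad
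 L=(P_{\min}/R)^{1/\alpha}\,m^{1/\alpha}n^{1-1/\alpha}.
\]
The second term of $E$ contributes $m^{1/\alpha}n^{1-1/\alpha}\cdot m^{2-1/\alpha}=(m\,n^{b_\alpha})^2$. If $n<m$, then $\Lambda=1$ and this term dominates. If $n\ge m$, the first term contributes
\[
 m^{1/\alpha}n^{1-1/\alpha}\cdot\Lambda m=m^2\lambda^{\alpha-1}\Lambda=m^2\lambda^{2\alpha\gamma_\alpha}=\bigl(n^{\gamma_\alpha}m^{1-\gamma_\alpha}\bigr)^2.
\]
Thus $\sqrt{LE}=O((P_{\min}/R)^{1/(2\alpha)}q_\alpha(n,1/m))$.
\end{proof}

\section{R\'enyi entropy estimator without prior knowledge}\label{sec:estimator}
As in~\cite{XGL,Xiong}, we first locate the power sum within a constant factor. Test costs grow geometrically along the search. We therefore give the cheap tests small failure probabilities, which avoids a logarithmic overhead.

\begin{algo}[Entropy estimation]\label{alg:main}
Put $\eta=\min\{1,|1-\alpha|\}\,\eps/8$, $k_0=\lceil\log_{3/2}(1/\eta)\rceil$, and $R_r=2^rP_{\min}$. All tests run on the same table $X\sim p^{\otimes N}$, provided by Lemma~\ref{lem:table}, and are amplified by majority vote.
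\begin{enumerate}[nosep]
\item Set $r=\lceil\log_2(P_{\max}/P_{\min})\rceil$. While $r\ge1$ and $\Test(R_r,4,R_r/4)$, run with error at most $2^{-r}/20$, rejects, decrease $r$ by one. Then set $R=R_r$.
\item Set $a=0$ and $w=R$. For $k=0,\ldots,k_0-1$, run $\Test(R,3R/w,a+w/3)$ with error at most $2^{k-k_0}/20$. If it accepts, replace $a$ by $a+w/3$. In either case, then replace $w$ by $2w/3$.
\item Output $\log(a+w)/(1-\alpha)$.
\end{enumerate}
\end{algo}

\begin{proposition}[Upper bound]\label{prop:upper}
For $n\ge2$ and $0<\eps\le1$, we have $Q_\alpha(n,\eps)=O(q_\alpha(n,\eps))$.
\end{proposition}
\begin{proof}
The function $H_\alpha$ is uniformly continuous on the simplex, and $\E\norm{\hat p_X-p}^2\le1/N$. We can therefore fix $N=N(\alpha,n,\eps)$ so that, for every $p$, $|H_\alpha(\hat p_X)-H_\alpha(p)|\le\eps/2$ with probability at least $19/20$. The query count does not depend on $N$.

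Write $P=P_\alpha(X)$. With probability at least $9/10$, all tests answer correctly. In step~1, a rejection then implies $P\le R_{r-1}$, so the next promise holds, and an acceptance implies $P>R_r/4$. Hence $R/4\le P\le R$, also when $r$ reaches $0$. Step~2 maintains $P\in[a,a+w]$ and ends with $w\le\eta R$. The output is thus within $4\eta/|1-\alpha|\le\eps/2$ of $H_\alpha(\hat p_X)$.

By Theorem~\ref{thm:test}, on every execution the two steps cost at most
\[
 \sum_{r\ge1}O(r)\,2^{-r/(2\alpha)}\,q_\alpha(n,1/4)
 \qquad\text{and}\qquad
 \sum_{k<k_0}O(k_0-k)\,q_\alpha\bigl(n,(2/3)^k/3\bigr).
\]
Each term of Eq.~\eqref{eq:q} is a positive power of $1/\eps$, and $(2/3)^{k_0}=\Theta(\eps)$. Both sums are therefore $O(q_\alpha(n,\eps))$.
\end{proof}

\begin{corollary}[Tsallis entropy]
For $0<\alpha<1$ and $0<\eps\le1$, the Tsallis entropy $(P_\alpha(p)-1)/(1-\alpha)$ can be estimated to additive error $\eps$ with $O((n/\eps)^{1/(2\alpha)}+n^{1-\alpha}/\eps)$ queries.
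\end{corollary}
\begin{proof}
Run step~2 alone, with $R=n^{1-\alpha}$, $\eta=(1-\alpha)\eps/(2R)$, and $N$ large enough. Its cost is $O(R^{-1/(2\alpha)}q_\alpha(n,\eps/R))$, which is the stated bound.
\end{proof}
For $1/2\le\alpha<1$, this matches the lower bound of Chen et al.~\cite[Theorem 5.1]{Multi} up to logarithmic factors.

\section{Matching lower bounds}\label{sec:lower}
In this section, algorithms may use controlled queries, and all measurements are deferred to the end.

\subsection{A Hamiltonian preparation oracle}
Add $d$ extra labels to $[n]$, and let $\ket o$ be their uniform superposition. For $w\in\mathbb R^n$, put
\[
 V_i=\ket i\bra o+\ket o\bra i,\qquad\mathsf H_w=\sum_{i=1}^nw_iV_i .
\]
Our oracle applies a fixed unitary sending $\ket0$ to $\ket o$, followed by $e^{-\ii\mathsf H_w}$. It prepares the state $\cos\norm w\,\ket o-\ii\sin\norm w\sum_i(w_i/\norm w)\ket i$. It thus gives purified access to a distribution on $n+d$ labels with
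\begin{equation}\label{eq:Pw}
 P_\alpha=d^{1-\alpha}\bigl|\cos\norm w\bigr|^{2\alpha}+\left|\frac{\sin\norm w}{\norm w}\right|^{2\alpha}\sum_{i=1}^n|w_i|^{2\alpha}.
\end{equation}
Up to fixed unitaries, any query is an evolution for unit time under $\sum_iw_i\widetilde V_i$. Here $\widetilde V_i=\pm V_i\otimes\Pi$, where $\Pi$ is the identity or a control projector.

\subsection{Band-limited priors}
\begin{lemma}[Indistinguishable priors]\label{lem:band}
Let $\alpha>0$ be a non-integer. There are densities $\sigma_0,\sigma_1$ on $\mathbb R$ with all moments finite, equal second moments, and different values of $M_b=\int|\xi|^{2\alpha}\sigma_b(\xi)\,d\xi$, such that the following holds for all $\eta>0$. If $w=\eta\xi$ with $\xi\sim\sigma_b^{\otimes n}$, then the average acceptance probability of an algorithm making $T\le1/(2\eta)$ queries does not depend on $b$.
\end{lemma}
\begin{proof}
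The tempered distribution $|\xi|^{2\alpha}$ is not a polynomial, so its Fourier transform is not supported at the origin. Hence there is a Schwartz function $\varsigma$, whose Fourier transform has compact support away from $0$, with $\int|\xi|^{2\alpha}\varsigma\ne0$. After taking a real or imaginary part and dilating, we may assume that $\varsigma$ is real and that $\int e^{\ii\omega\xi}\varsigma(\xi)\,d\xi=0$ for $|\omega|\le1$. In particular, $\int\varsigma=\int\xi^2\varsigma=0$. Let $\sigma_0,\sigma_1$ be the normalized positive and negative parts of $\varsigma$. They have the stated moments, and their characteristic functions agree on $[-1,1]$.

Fix all coordinates except $\xi_i$. In each query, separate the term $\eta\xi_i\widetilde V_i$ from the rest of the Hamiltonian by a Lie--Trotter product with $r$ steps. The eigenvalues of $\widetilde V_i$ lie in $\{0,\pm1\}$. The resulting acceptance probability is therefore a finite combination of exponentials $e^{\ii\omega\xi_i}$ with $|\omega|\le2\eta T\le1$, and it has the same mean under $\sigma_0$ and $\sigma_1$. By dominated convergence, the equality persists as $r\to\infty$. Now change the law of the coordinates one at a time.
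\end{proof}

\begin{proposition}[Orders below one]\label{prop:lowsmall}
For $0<\alpha<1$, large $n$, and small $\eps$, we have $Q_\alpha(n+1,\eps)=\Omega((n/\eps)^{1/(2\alpha)})$.
\end{proposition}
\begin{proof}
Take $d=1$ and $\eta=(C\eps/n)^{1/(2\alpha)}$, where $C$ is a large constant and $C\eps\le1$. Then $\E\norm w^2=O(C\eps\,n^{1-1/\alpha})$. By Eq.~\eqref{eq:Pw} and the law of large numbers,
\[
 P_\alpha=1+C\eps\,(M_b+o(1)),
\]
where $o(1)$ tends to zero in probability as $n\to\infty$, uniformly in $\eps$. For $C$ large, the numbers $\log(1+C\eps M_b)/(1-\alpha)$, $b=0,1$, differ by more than $3\eps$. An estimator then determines $b$ with probability at least $2/3-o(1)$. By Lemma~\ref{lem:band}, it makes more than $1/(2\eta)$ queries.
\end{proof}

\subsection{Hiding one heavy label}
Let $\alpha>1$, and let $J\ge2$ attain the maximum defining $u_\alpha$. Fix a set $\cS$ of $J$ positive reals with mean square $1$. Write $\psi_t(\xi)$ for the state of the algorithm after total query time $t$ on the oracle with $w=\xi/\sqrt n$. Let $\xi^{(i)}$ be $\xi$ with its $i$th coordinate replaced by $\xi_*:=n^{1/(2\alpha)}$.

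\begin{lemma}[One heavy label]\label{lem:spike}
Let $\xi\in\cS^n$ and $i\in[n]$ be uniform and independent. If $T\le c\,n^{u_\alpha}$ with $0<c\le1$, then
$\E\norm{\psi_T(\xi)-\psi_T(\xi^{(i)})}^2=O(c)$.
\end{lemma}
\begin{proof}
Let $e_0=1,e_1,\ldots,e_{J-1}$ be the orthonormal polynomials of the uniform measure on $\cS$. For each $i$, expand
\[
 \psi_t(\xi)=\sum_{j<J}e_j(\xi_i)\,\psi_{t,i,j}\qquad(\xi\in\cS^n),
\]
where $\psi_{t,i,j}$ depends only on the other coordinates. Write $\norm{\cdot}_2^2=\E_\xi\norm\cdot^2$, let $\Pi_{i,j}$ project onto the terms with index at least $j$, and put
\[
 \mu_j(t)=\frac1n\sum_i\norm{\Pi_{i,j}\psi_t}_2^2.
\]
Then $\mu_0=1$, and $\mu_j(0)=0$ for $j\ge1$. The unitaries between queries do not change $\mu_j$.

\smallskip\noindent\emph{Growth of the degrees.}
Let $1\le j<J$, and let $Z_i=[\xi_i,\Pi_{i,j}]$, where $\xi_i$ acts by multiplication. By the three-term recurrence, $Z_i$ acts only on the span of $e_{j-1}$ and $e_j$. Thus $Z_i=\Pi_{i,j-1}Z_i\Pi_{i,j-1}$, and $\norm{Z_i}=O(1)$. All other coordinates commute with $\Pi_{i,j}$. Each of the two terms of $V_i$ has the basis vector $\ket i$ on one side, so during a query
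\[
 |\mu_j'|=\frac1{n^{3/2}}\Bigl|\sum_i\E_\xi\ip{\psi_t}{Z_i\widetilde V_i\psi_t}\Bigr|
 \le\frac{O(1)}{n^{3/2}}\sum_i\bigl\lVert\ket i\bra i\psi_t\bigr\rVert_2\,\norm{\Pi_{i,j-1}\psi_t}_2
 \le\frac{O(1)}n\sqrt{\mu_{j-1}}.
\]
The last step is the Cauchy--Schwarz inequality. Induction on $j$ gives
\begin{equation}\label{eq:mu}
 \mu_j(t)=O\bigl((T/n)^{2-2^{1-j}}\bigr)\qquad(0\le t\le T,\ 1\le j<J).
\end{equation}

\smallskip\noindent\emph{Extrapolation.}
Define $\tilde\psi_{t,i}=\sum_{j<J}e_j(\xi_*)\psi_{t,i,j}$. Let $e_J$ be the polynomial of degree $J$ that vanishes on $\cS$ and has the same leading coefficient as $e_{J-1}$. The polynomial of degree less than $J$ in $\xi_i$ that agrees with $\xi_i\psi_t$ on $\cS$ is
\[
 \xi_i\sum_{j<J}e_j(\xi_i)\psi_{t,i,j}-e_J(\xi_i)\,\psi_{t,i,J-1}.
\]
Interpolating the Schr\"odinger equation in $\xi_i$ and evaluating at $\xi_*$ therefore gives
\[
 \frac d{dt}\tilde\psi_{t,i}=-\frac\ii{\sqrt n}\sum_l\xi^{(i)}_l\,\widetilde V_l\,\tilde\psi_{t,i}+\frac{\ii\,e_J(\xi_*)}{\sqrt n}\,\widetilde V_i\,\psi_{t,i,J-1}.
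\]
The true state $\psi_t(\xi^{(i)})$ obeys this equation without the last term. The two vectors agree initially and undergo the same fixed unitaries. By Duhamel's formula,
\[
 \norm{\psi_T(\xi^{(i)})-\tilde\psi_{T,i}}_2\le\frac{O(\xi_*^J)}{\sqrt n}\int_0^T\norm{\psi_{t,i,J-1}}_2\,dt .
\]
Also $\norm{\psi_T(\xi)-\tilde\psi_{T,i}}_2\le\sum_{j=1}^{J-1}O(\xi_*^j)\norm{\psi_{T,i,j}}_2$, because the terms with $j=0$ cancel. Square both bounds, average over $i$, and use Eq.~\eqref{eq:mu}:
\begin{equation}\label{eq:distance}
 \E\norm{\psi_T(\xi)-\psi_T(\xi^{(i)})}^2
 =O\Bigl(n^{1+J/\alpha}(T/n)^{4-2^{2-J}}+\sum_{j=1}^{J-1}n^{j/\alpha}(T/n)^{2-2^{1-j}}\Bigr).
\end{equation}

\smallskip\noindent\emph{The exponents.}
Put $\bar u=1-u_\alpha$, so that $T/n\le c\,n^{-\bar u}$. By the choice of $J$, we have $\bar u(4-2^{2-J})=1+J/\alpha$. The first term in Eq.~\eqref{eq:distance} is thus at most $c$. Next, $\bar u\,2^{2-J}\ge1/\alpha$. For $J=2$, this holds since $\bar u=(\alpha+2)/(3\alpha)$. For $J\ge3$, subtract from the preceding equality the inequality $\bar u(4-2^{3-J})\le1+(J-1)/\alpha$, which expresses $u_{\alpha,J-1}\le u_\alpha$. Consequently, for $1\le j<J$,
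\[
 \bar u\,(2-2^{1-j})\ge\bar u\,j\,2^{1-j}\ge\bar u\,j\,2^{2-J}\ge j/\alpha .
\]
Each remaining term in Eq.~\eqref{eq:distance} is therefore at most $c$ as well.
\end{proof}

\begin{lemma}[A constant gap for tables]\label{lem:gap}
Let $\alpha>1$. There are constants $0<a_0<a_1<a_2$ such that, for every large $n$ and some $N$, distinguishing the tables in $[2n]^N$ with $n^{\alpha-1}P_\alpha(X)\le a_0$ from those with $a_1\le n^{\alpha-1}P_\alpha(X)\le a_2$ takes $\Omega(n^{\gamma_\alpha})$ queries.
\end{lemma}
\begin{proof}
Take $d=n$. If $\gamma_\alpha=u_\alpha$, use the two priors $\xi/\sqrt n$ and $\xi^{(i)}/\sqrt n$ of Lemma~\ref{lem:spike} for $w$. Otherwise $\alpha$ is a non-integer and $\gamma_\alpha=1/2$; use the priors of Lemma~\ref{lem:band} with $\eta=(n\,\E\xi_1^2)^{-1/2}$. In both cases, an algorithm with at most $c\,n^{\gamma_\alpha}$ queries, for a small constant $c$, has average acceptance probabilities within $1/10$ of each other.

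Under each prior $\norm w\to1$ in probability. The quantity $n^{\alpha-1}\sum_i|w_i|^{2\alpha}$ converges in probability to different constants under the two priors. For Lemma~\ref{lem:spike}, they differ by $\xi_*^{2\alpha}/n=1$. By Eq.~\eqref{eq:Pw}, $n^{\alpha-1}P_\alpha$ also has two different positive limits. Choose $a_0<a_1$ strictly between them and $a_2$ above both. For large $N$, a table of $N$ independent samples lies in the corresponding class with probability $1-o(1)$. By Lemma~\ref{lem:table}, a $T$-query table algorithm then separates the priors by $1/3-o(1)$ with $2T$ queries. Hence $2T>c\,n^{\gamma_\alpha}$.
\end{proof}

\subsection{Dependence on the accuracy}
\begin{proposition}[Orders above one]\label{prop:lowlarge}
Let $\alpha>1$. If $\eps$ is small enough and $\eps n$ is large enough, then $Q_\alpha(n,\eps)=\Omega(n^{\gamma_\alpha}/\eps^{1-\gamma_\alpha})$.
\end{proposition}
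\begin{proof}
Let $m=\lfloor c/\eps\rfloor$ for a small constant $c$, and let $n'=\lfloor n/(2m)\rfloor$. Consider concatenations $X=(X^1,\ldots,X^m)$ of $m$ promised tables from Lemma~\ref{lem:gap} with parameter $n'$, on disjoint sets of labels. They use at most $n$ labels, and $P_\alpha(X)=m^{-\alpha}\sum_lP_\alpha(X^l)$.

Let $\Gamma$ be the matrix from Lemma~\ref{lem:adv} for one block, and put
\[
 \Gamma'=\sum_{l=1}^mI^{\otimes(l-1)}\otimes\Gamma\otimes I^{\otimes(m-l)}.
\]
Then $\norm{\Gamma'}=m\norm\Gamma=\Omega(m\,n'^{\,\gamma_\alpha})$. For a position $j$ in block $l$, only the $l$th summand survives in $\Gamma'\circ\Delta_j$, so $\norm{\Gamma'\circ\Delta_j}\le1$. If $\Gamma'(X,Y)\ne0$, then $X$ and $Y$ differ in a single block, where they lie in opposite classes. For small $c$, it follows that
\begin{equation}\label{eq:separated}
 |H_\alpha(\hat p_X)-H_\alpha(\hat p_Y)|\ge\frac{a_1-a_0}{(\alpha-1)\,m\,a_2}>2\eps .
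\end{equation}

We finish with the progress argument of~\cite{HLS}, adapted to estimation. Take an estimator whose failure probability has been reduced to $1/16$, and run it on these tables with $T$ queries. Let $\psi_X^t$ be its state on $X$ after $t$ queries. For a unit principal eigenvector $\zeta$ of $\Gamma'$, set
\[
 S_t=\sum_{X,Y}\Gamma'(X,Y)\,\zeta_X\zeta_Y\,\ip{\psi_X^t}{\psi_Y^t}.
\]
Then $|S_0|=\norm{\Gamma'}$. A query affects $\ip{\psi_X^t}{\psi_Y^t}$ only through positions where $X$ and $Y$ differ, so it changes $S_t$ by at most $2\max_j\norm{\Gamma'\circ\Delta_j}\le2$.

Split $\psi_X^T=\psi_X^++\psi_X^-$ according to whether the output is correct or incorrect for $X$, so that $\norm{\psi_X^-}\le1/4$. By Eq.~\eqref{eq:separated}, $\psi_X^+\perp\psi_Y^+$ on the support of $\Gamma'$. There we have
$\ip{\psi_X^T}{\psi_Y^T}=\ip{\psi_X^-}{\psi_Y^T}+\ip{\psi_X^+}{\psi_Y^-}$,
and each of the two terms contributes at most $\norm{\Gamma'}/4$ to $|S_T|$. Therefore
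\[
 T\ge\norm{\Gamma'}/4=\Omega\bigl(\eps^{-1}(\eps n)^{\gamma_\alpha}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} is the upper bound. Lemma~\ref{lem:twopoint} in the appendix gives the lower bound $\Omega(n^{b_\alpha}/\eps)$. For $\alpha<1$, the other term of Eq.~\eqref{eq:q} is given by Proposition~\ref{prop:lowsmall}. For $\alpha>1$, it is given by Proposition~\ref{prop:lowlarge} unless $\eps n=O(1)$. In that remaining case, $n^{\gamma_\alpha}/\eps^{1-\gamma_\alpha}=(\eps n)^{\gamma_\alpha}/\eps=O(1/\eps)$, so Lemma~\ref{lem:twopoint} covers it.
\end{proof}

\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\section{The high-precision lower bound}
The following two-point argument is standard~\cite{LiWu,Belovs19,XGL}. We include it to cover all orders at once.

\begin{lemma}[Two-point bound]\label{lem:twopoint}
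For large $n$ and small $\eps$, we have $Q_\alpha(n,\eps)=\Omega(n^{b_\alpha}/\eps)$.
\end{lemma}
\begin{proof}
Put $a=(n-1)^{-2b_\alpha}$, and take $n$ so large that $a\le1/8$. For $t\in[1,2]$, give label $1$ probability $at$ if $\alpha>1$, and probability $1-at$ if $\alpha<1$. Spread the remaining mass uniformly over the other labels. In both cases the power sum is a fixed multiple of $t^\alpha+(1-at)^\alpha$. This function is at most $2^\alpha+1$, and its derivative is at least $\alpha/3$. For a large constant $C$, the entropies at $t=1$ and $t=1+C\eps$ therefore differ by more than $2\eps$.

Both distributions can be prepared by a fixed unitary followed by a rotation through $\arcsin\sqrt{at}$ in a fixed plane. The two oracles, and their controlled versions and inverses, differ by $O(\eps\sqrt a)$ in operator norm. After $T$ queries the two states differ by $O(T\eps\sqrt a)$, so $T=\Omega(1/(\eps\sqrt a))$.
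\end{proof}

\end{document}
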